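\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={14cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Stability of moving crack fronts]{Stability of moving crack fronts and front waves under mixed-mode loading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
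We study in-plane perturbations of a straight crack front, which moves through a three-dimensional elastic solid according to Griffith's criterion, under an arbitrary mixture of tension and shear. The linearized problem leads to a dispersion relation given by a matrix Wiener--Hopf factorization. The main result is a Pick property of the dispersion function, valid for every anisotropic solid. It shows that one inequality at zero frequency excludes growing modes, gives a bound uniform in time, and leaves room for at most one front wave in each direction. For isotropic solids with Poisson ratio at least $-1/2$, we prove stability at all speeds below the Rayleigh speed and for all loadings, and we determine when front waves exist. For Poisson ratio close to $-1$, fast antiplane cracks are unstable.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:intro}

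A straight front moving at a constant speed is the basic solution of dynamic fracture mechanics, and the usual local model of an earthquake rupture. Willis and Movchan~\cite{wm95, mw95} computed the response of the stress intensity factors to a small bend of such a front within the crack plane. For a tensile (mode~I) crack in an isotropic solid, Morrissey and Rice~\cite{mr98} found in simulations that a bend persists and travels along the front. Ramanathan and Fisher~\cite{rf97} traced these \emph{crack front waves} to a real root of the dispersion relation; see also~\cite{na07}, and~\cite{scf01} for experiments.

Less is known for in-plane shear (mode~II), antiplane shear (mode~III) and mixed loading, where the problem is no longer scalar. The quasi-static case was solved by Gao and Rice~\cite{gr86}. For moving shear cracks, Willis~\cite{w04} reported that front waves occur only above a threshold speed, which depends on the mixture of modes~II and~III. Simulations are described in~\cite{f20}. We are not aware of any theorem which excludes growing perturbations of a moving shear or mixed-mode front, which counts its front waves, or which covers general anisotropic solids. This article provides such theorems.

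Consider a homogeneous, linearly elastic solid which fills $\R^3$. The crack is confined to the plane $y = 0$, where it occupies the region
\[
 d > 0 , \qquad d = x + v t + \ph(z, t) .
\]
Here $\ph$ is a small perturbation, and $0 \le v < v_R$. The limiting speed $v_R$ is defined in Section~\ref{sec:prelim}; in an isotropic solid it is the Rayleigh speed $c_R$. When $\ph = 0$, the jump of the displacement across the crack is $b \sqrt{d}$, where the vector $b \in \R^3 \setminus \{0\}$ describes the loading. Modes~I, II and~III correspond to $b$ parallel to the $y$, $x$ and $z$ axis, respectively. The front obeys Griffith's criterion: the energy release rate $G$ is equal to the fracture energy $\Gamma$. We allow $\Gamma$ to depend on the speed, and we assume that $\tau = \Gamma'(v) / \Gamma(v) \ge 0$.

For $\ph = \phi e^{i (k z - \omega t)}$ with $k > 0$, the first variation of $G$ has the form
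\begin{equation}
\label{eq:response}
 \delta G / G = -k P(\omega / k) \, \ph .
\end{equation}
The \emph{dispersion function} $P$ depends on the solid, on $v$ and on the direction of $b$, and it is constructed in Section~\ref{sec:dispersion}. It is defined in the upper half-plane $\C_+$, and on an interval $I = (\omega_-, \omega_+) \ni 0$ of those frequencies which do not excite bulk or surface waves. Taking $k = 1$, we obtain the dispersion relation
\begin{equation}
\label{eq:dispersion}
 P(\omega) = i \tau \omega .
\end{equation}
A root in $\C_+$ is a \emph{growing mode}. When $\tau = 0$, a root in $I$ is a \emph{front wave}. If the fracture energy is multiplied by $1 + g(z, t)$ with $g$ small, real and equal to zero at $t = 0$, then the perturbation of an initially straight front is given by
\begin{equation}
\label{eq:forced}
 (k P(\omega / k) - i \tau \omega) \, \tilde{\ph}(k, \omega) = -\tilde{g}(k, \omega) , \qquad k > 0 , \, \omega \in \C_+ .
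\end{equation}
Here $\tilde{g}(k, \omega) = \int_0^\infty \int_\R e^{-i (k z - \omega t)} g(z, t) \, dz \, dt$. The following is our main result.

\begin{thm}
\label{th:general}
For every solid, every $v \in [0, v_R)$ and every $b$, the function
\[
 N(\omega) = \frac{P(0) - P(\omega)}{\omega}
\]
is holomorphic in a neighbourhood of $\C_+ \cup I$, it is real on $I$, and $\imag N > 0$ in $\C_+$. If $P(0) > 0$, then the following statements hold.
\begin{enumerate}
\item[(a)] There are no growing modes.
\item[(b)] If $g(\cdot, 0) = 0$ and $\partial_t g \in L^1((0, \infty); L^2(\R))$, then the solution of~\eqref{eq:forced} satisfies
\[
 \|\partial_z \ph(\cdot, t)\|_{L^2(\R)} \le \frac{2}{P(0)} \int_0^t \|\partial_t g(\cdot, s)\|_{L^2(\R)} \, ds , \qquad t > 0 .
\]
\item[(c)] Each of the intervals $(0, \omega_+)$ and $(\omega_-, 0)$ contains at most one zero of $P$, and this zero is simple. It exists if and only if the limit of $P$ at $\omega_+$, respectively at $\omega_-$, is negative.
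\end{enumerate}
\end{thm}

The number $P(0)$ measures the restoring force on a wavy front which does not change its shape. For isotropic solids, we can decide its sign. Recall that the Poisson ratio $\nu$ of such a solid lies in $(-1, 1/2)$.

\begin{thm}
\label{th:stability}
Suppose that the solid is isotropic. If $\nu \ge -1/2$, then $P(0) > 0$ for all $v \in [0, c_R)$ and all $b$, and so all assertions of Theorem~\ref{th:general} hold. If $\nu$ is sufficiently close to $-1$ and $v$ is sufficiently close to $c_R$, then the mode~III crack has a growing mode for every $\tau \ge 0$.
\end{thm}

\begin{thm}
\label{th:waves}
Suppose that the solid is isotropic, $\nu \ge -1/2$, $\tau = 0$ and $0 \le v < c_R$. A front wave travelling in a given direction exists if and only if the explicit quadratic form~\eqref{eq:criterion}, taken with the corresponding sign, is negative. In particular:
\begin{enumerate}
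\item[(a)] In mode~I, there is one front wave in each direction for every $v$.
\item[(b)] In mode~II, there is $v_2 \in [0, c_R)$ such that there is one front wave in each direction when $v > v_2$, and none when $v < v_2$. We have $v_2 > 0$ if $\nu \le 1/5$, and $v_2 = 0$ if $\nu \ge 9/20$.
\item[(c)] In mode~III, there is $v_3 \in [0, c_R)$ such that there is one front wave in each direction when $v < v_3$, and none when $v \ge v_3$. We have $v_3 > 0$ if $\nu \le 0$, and $v_3 = 0$ if $\nu \ge 1/4$.
\item[(d)] For every $v$ sufficiently close to $c_R$, there is a mixture of modes~II and~III which carries a front wave in one direction only.
\end{enumerate}
\end{thm}

Part~(a) is the result of~\cite{rf97}; it is included because our proof for all $\nu$ and $v$ takes a few lines. Part~(b) proves that in mode~II the transition is governed by a single threshold, as reported in~\cite{w04}. However, the rule that shear front waves require a fast crack does not hold for all solids. The threshold disappears in nearly incompressible solids, and in mode~III only \emph{slow} cracks can carry front waves.

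\begin{rem}
All results concern the linearized problem, which is stated in Definition~\ref{def:mode}. As in~\cite{wm95, mw95, rf97}, that problem is obtained by a formal expansion. We make no claim about nonlinear stability, about speeds $v \ge v_R$, or about perturbations which leave the crack plane; for the latter, see~\cite{abk13}. The ranges of $\nu$ given above are not optimal.\qed
\end{rem}

The following known case is a useful guide.

\begin{exa}
Replace the equations of elasticity by the scalar wave equation with unit speed, as in~\cite{rbk94}. Then $P(\omega) = \sqrt{1 - v^2 - \omega^2} / (1 - v^2)$, and $I$ is the interval $\omega^2 < 1 - v^2$. We have $P(0) > 0$, and $P$ vanishes at both endpoints of $I$. The front is stable, and it just fails to carry front waves.
\end{exa}

The Wiener--Hopf factors of a general anisotropic solid are not explicit. The proof of Theorem~\ref{th:general} rests instead on an energy identity (Lemma~\ref{lem:identity}), which transfers the Pick property from the elastodynamic symbol to $P$. For scalar symbols, viewed as functions of the wave number, it is known that a property of this type passes to the Wiener--Hopf factors; see Rogers~\cite{r83} and Kwa{\'s}nicki~\cite{k11}. Counting guided waves by monotonicity in the frequency is familiar from the theory of surface waves~\cite{bl85}.

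The article is organized as follows. Section~\ref{sec:prelim} recalls Pick functions and matrix factorization, and introduces the elastodynamic symbol. The function $P$ is constructed in Section~\ref{sec:dispersion}, and Theorem~\ref{th:general} is proved in Section~\ref{sec:pick}. In Section~\ref{sec:formula} we compute $P$ for isotropic solids, and in Section~\ref{sec:signs} we prove Theorems~\ref{th:stability} and~\ref{th:waves}. Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}
\label{sec:prelim}

For $a, b \in \C^3$ we write $a \cdot b = \sum a_j b_j$ and $\scalar{a, b} = a \cdot \bar{b}$. The Fourier transform is $\hat{u}(\xi) = \int_\R e^{-i \xi x} u(x) dx$, and $\pv \int$ stands for the limit of $\int_{-R}^R$ as $R \to \infty$. Powers and logarithms have their principal values.

\subsection{Pick functions}

By a \emph{Pick function} we mean a holomorphic map of $\C_+$ into $\C_+$. We use three standard facts; see~\cite{a65, d74}.
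\begin{enumerate}
\item[(P1)] If a Pick function $f$ extends holomorphically across a real interval and is real there, then $f' > 0$ on this interval.
\item[(P2)] If $f$ is a Pick function and $-i y f(i y) \to 1$ as $y \to \infty$, then $f(\zeta) = \int_\R (s - \zeta)^{-1} \mu(ds)$ for a probability measure $\mu$.
\item[(P3)] Let $s_0 > 0$. Suppose that $\lambda$ is holomorphic in $\C \setminus [s_0, \infty)$ and positive on $(-\infty, s_0)$, and that $-\lambda$ is a Pick function. Then
\[
 \log \frac{\lambda(w)}{\lambda(0)} = -\int_{s_0}^\infty \eta(s) \, d_s \log\Bigl(1 - \frac{w}{s}\Bigr) ,
\]
where $\eta(s) = -\pi^{-1} \arg \lambda(s + i 0) \in [0, 1]$.
\end{enumerate}

\subsection{Wiener--Hopf factorization}

Let $\hat{\R} = \R \cup \{\infty\}$. The closed half-planes below include the point $\infty$.

\begin{prop}
\label{prop:gk}
Let $W$ be a matrix function, holomorphic near $\hat{\R}$, such that $W(\infty) = L^2$ with $L$ positive definite. Suppose that for some $c \in \C$ the Hermitian part of $c W$ is positive definite on $\hat{\R}$. Then there is a unique factorization $W = W_- W_+$, in which $W_+$ is holomorphic and invertible near the closed lower half-plane, $W_-$ is holomorphic and invertible near the closed upper half-plane, and $W_\pm(\infty) = L$.

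If $W$ is Hermitian on $\R$, then $W_- = W_+^*$ on $\R$. If $W$ is jointly holomorphic in $\xi$ and a parameter, then the coefficients of $1 / \xi$ in the expansions of $W_\pm$ at $\infty$ are holomorphic in this parameter.
\end{prop}

\begin{proof}
Map $\hat{\R}$ onto the unit circle. By the theorem of Gohberg and Kre{\u{\i}}n~\cite{gk60}, a matrix function in the Wiener algebra with definite Hermitian part has a factorization with zero partial indices. The identities $W_+ = W_-^{-1} W$ and $W_- = W W_+^{-1}$ continue the factors across the circle. Uniqueness follows from Liouville's theorem, and it implies the statement about Hermitian $W$.

Let $\Pi$ be the Riesz projection corresponding to the lower half-plane. Up to a constant factor, $W_+^{-1}$ is the solution of the Toeplitz equation $\Pi(W X) = \id$. This Toeplitz operator is invertible on the space of power series with $\sum (1 + n) |X_n| < \infty$, with inverse $W_+^{-1} \Pi W_-^{-1}$. Hence $W_+$ and $W_-$, as $C^1$ functions on the circle, depend holomorphically on the parameter.
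\end{proof}

Suppose that $f$ is holomorphic near $\{\imag \xi \ge 0\}$, and $f(\xi) = \gamma / (-i \xi) + O(|\xi|^{-2})$ there. Subtracting $\gamma / (1 - i \xi)$ and closing the contour, we get
\begin{equation}
\label{eq:pv}
 \frac{1}{\pi} \pv \int f(\xi) d\xi = \gamma .
\end{equation}

\subsection{The elastodynamic symbol}

The material in this subsection is classical; see~\cite{gr95} for isotropic solids and~\cite{pjc26} for anisotropic ones. We assume that the elasticity tensor is positive definite, and we denote the density by $\rho$.

Let $q = (\xi, k) \in \R^2 \setminus \{0\}$. For $U, V \in H^1(\R \setminus \{0\}; \C^3)$, let $e_q(U, V)$ be the Hermitian form of elastic energy of the displacements $U(y) e^{i (\xi x + k z)}$ and $V(y) e^{i (\xi x + k z)}$, integrated over $y \ne 0$. By Korn's inequality, $e_q(U, U)$ is comparable with $\|U'\|^2 + |q|^2 \|U\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Define $\Omega_R(q) > 0$ by
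\[
 \Omega_R(q)^2 = \inf_{U \ne 0} \frac{e_q(U, U)}{\rho \|U\|^2} .
\]
This function is continuous, even and homogeneous of degree one.

Suppose that $\Omega^2 \notin [\Omega_R(q)^2, \infty)$ and $a \in \C^3$. By the Lax--Milgram lemma, there is a unique $U_a$ with jump $U_a(0^+) - U_a(0^-) = a$, such that $e_q(U_a, V) = \Omega^2 \rho \int \scalar{U_a, V} dy$ for all $V$ without a jump. We define the matrix $\Lambda = \Lambda(\xi, k, \Omega)$ by
\begin{equation}
\label{eq:lambda}
 \scalar{\Lambda a, a} = e_q(U_a, U_a) - \Omega^2 \rho \|U_a\|^2 .
\end{equation}
In mechanical terms, the jump $a e^{i (\xi x + k z - \Omega t)}$ produces the traction $-\Lambda a e^{i (\xi x + k z - \Omega t)}$ on the plane $y = 0$.

The forms above are polynomials in $\xi$, $k$ and $\Omega$, so $\Lambda$ extends holomorphically in all three variables to a neighbourhood of each point of its domain. It is homogeneous of degree one and even in $\Omega$. The substitution $U(y) \mapsto -U(-y)$ preserves the jump, and shows that $\Lambda$ is even in $q$. When $\Omega$ is real, $U_a$ minimizes the right-hand side of~\eqref{eq:lambda} among all functions with jump $a$, and so $\Lambda$ is positive definite. In this case $\Lambda$ is also real, because complex conjugation changes $q$ to $-q$.

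We let $v_R = \inf_k \Omega_R(1, k) > 0$ and fix $v \in [0, v_R)$. The set
\[
 I = \{\omega \in \R : |\omega - v \xi| < \Omega_R(\xi, 1) \text{ for all } \xi \in \R\}
\]
is a bounded open interval which contains $0$. For $\omega \in \C_+ \cup I$, the symbol in the moving frame is
\[
 A_\omega(\xi) = \Lambda(\xi, 1, \omega - v \xi) , \qquad \xi \in \R .
\]
For large $\xi$ of either sign, $A_\omega(\xi) = |\xi| \Lambda(1, 1/\xi, -v + \omega / \xi)$. Therefore
\begin{equation}
\label{eq:infinity}
 A_\omega(\xi) = |\xi| \bigl(L^2 + K_\omega / \xi + O(\xi^{-2})\bigr) ,
\end{equation}
where $L = \Lambda(1, 0, -v)^{1/2}$ is real and positive definite, and $K_\omega = (\partial_k + \omega \partial_\Omega) \Lambda(1, 0, -v)$. Furthermore, $W_\omega(\xi) = A_\omega(\xi) / \sqrt{1 + \xi^2}$ is holomorphic near $\hat{\R}$, jointly with $\omega$. For $\omega \in I$, it is positive definite on $\hat{\R}$.

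\begin{lem}
\label{lem:passive}
If $\omega \in \C_+$, $\xi \in \R$ and $a \in \C^3 \setminus \{0\}$, then
\[
 \imag \frac{\scalar{(A_0(\xi) - A_\omega(\xi)) a, a}}{\omega} > 0 .
\]
\end{lem}

\begin{proof}
Let $U = U_a$ correspond to $q = (\xi, 1)$ and $\Omega = \omega - v \xi$. Put $m = \rho \|U\|^2 > 0$ and $e = e_q(U, U) - v^2 \xi^2 m$. By the minimum principle for $\Omega = -v \xi$, we have $e \ge \scalar{A_0 a, a}$. By~\eqref{eq:lambda}, $\scalar{A_\omega a, a} = e + 2 v \xi m \omega - m \omega^2$. Thus the quotient in the lemma is equal to
\[
 -\frac{e - \scalar{A_0 a, a}}{\omega} - 2 v \xi m + m \omega ,
\]
and its imaginary part is at least $m \imag \omega$.
\end{proof}

\section{Derivation of the dispersion relation}
\label{sec:dispersion}

By Lemma~\ref{lem:passive}, for $\omega \in \C_+$ the Hermitian part of $i W_\omega / \omega$ is bounded below by $|\omega|^{-2} (\imag \omega) W_0$. Hence Proposition~\ref{prop:gk} applies to $W_\omega$ for every $\omega \in \C_+ \cup I$, and also for complex $\omega$ close to $I$. We obtain
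\[
 A_\omega = A_- A_+ , \qquad A_\pm(\xi) = (1 \pm i \xi)^{1/2} W_\pm(\xi) .
\]
Define the matrices $C_\pm = C_\pm(\omega)$ by the expansions at infinity
\begin{equation}
\label{eq:c}
\begin{aligned}
 A_+(\xi) & = (i \xi)^{1/2} \bigl(\id + C_+ / (i \xi) + O(|\xi|^{-2})\bigr) L , \\
 A_-(\xi) & = (-i \xi)^{1/2} L \bigl(\id + C_- / (-i \xi) + O(|\xi|^{-2})\bigr) .
\end{aligned}
\end{equation}
They are holomorphic in $\omega$, and $C_- = C_+^*$ for $\omega \in I$. A comparison with~\eqref{eq:infinity} gives
\begin{equation}
\label{eq:k}
 i K_\omega = L (C_+ - C_-) L .
\end{equation}
We normalize $b$ so that the real vector $\beta = L b$ has unit length, and we define
\begin{equation}
\label{eq:p}
 P(\omega) = \beta \cdot (C_+(\omega) + C_-(\omega)) \beta .
\end{equation}
This function is holomorphic near $\C_+ \cup I$, and real on $I$.

We now state the linearized problem and check that it leads to~\eqref{eq:p}. If the jump near the front is $B \sqrt{d} + o(\sqrt{d})$, then the traction ahead of the front behaves as $\frac{1}{2} |d|^{-1/2} \Lambda B$. The crack closure integral (see~\cite{f90}) gives
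\begin{equation}
\label{eq:g}
 G = \frac{\pi}{8} \, B \cdot \Lambda(\partial_x d, \partial_z d, -\partial_t d) B .
\end{equation}
By homogeneity, it suffices to consider $k = 1$; negative $k$ correspond to complex conjugate perturbations. Let $X = x + v t$ and $E = e^{i (z - \omega t)}$. Write $\ph = \phi E$ and $B = b + b' E$, and let the jump be $b \sqrt{X} + u(X) E$. To first order, $B \sqrt{X + \ph}$ is equal to $b \sqrt{X} + (\frac{1}{2} \phi b X^{-1/2} + b' X^{1/2}) E$. The argument of $\Lambda$ in~\eqref{eq:g} is $(1, 0, -v) + i \phi E \, (0, 1, \omega)$. Hence
\begin{equation}
\label{eq:dg}
 \delta G / G = (2 b \cdot L^2 b' + i \phi \, b \cdot K_\omega b) E ,
\end{equation}
while $\delta \Gamma / \Gamma = \tau \partial_t \ph = -i \tau \omega \phi E$. This leads to the following definition.

\begin{defin}
\label{def:mode}
A \emph{normal mode} with frequency $\omega \in \C_+ \cup I$ is a non-zero pair $(\phi, u)$, where $\phi \in \C$ and $u \in L^1(\R; \C^3)$ vanishes on $(-\infty, 0)$, such that:
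\begin{enumerate}
\item[(a)] the distribution with Fourier transform $A_\omega \hat{u}$ vanishes on $(0, \infty)$;
\item[(b)] $u(X) = \frac{1}{2} \phi b X^{-1/2} + b' X^{1/2} + o(X^{1/2})$ as $X \to 0^+$, for some $b' \in \C^3$;
\item[(c)] $2 b \cdot L^2 b' + i \phi \, b \cdot K_\omega b = -i \tau \omega \phi$.
\end{enumerate}
\end{defin}

Condition~(a) says that the perturbation produces no traction on the faces of the crack, and~(c) is Griffith's criterion.

\begin{prop}
For every $\phi \in \C$ there is exactly one $u$ which satisfies~(a) and~(b). It decays exponentially at infinity, and the left-hand side of~(c) is equal to $-P(\omega) \phi$. In particular, \eqref{eq:response} holds, and normal modes exist precisely for the roots of~\eqref{eq:dispersion}.
\end{prop}

\begin{proof}
By the Paley--Wiener theorem, the Fourier multiplier $A_+$ preserves the class of tempered distributions supported in $[0, \infty)$, and $A_-^{-1}$ preserves the class of those supported in $(-\infty, 0]$. Thus, if~(a) holds, then $A_+ \hat{u} = A_-^{-1} A_\omega \hat{u}$ is the Fourier transform of a distribution supported in $\{0\}$. It is therefore a polynomial, and since it is $O(|\xi|^{1/2})$, it is a constant vector $c$.

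Conversely, let $\hat{u} = A_+^{-1} c$. This is a combination of $(1 + i \xi)^{-1/2}$ and $(1 + i \xi)^{-3/2}$, plus a remainder which is holomorphic and $O((1 + |\xi|)^{-5/2})$ in some half-plane $\imag \xi < \eps$, $\eps > 0$. The remainder is the Fourier transform of an exponentially decaying $C^1$ function which vanishes on $(-\infty, 0]$. Hence $u$ is integrable and satisfies~(a). By~\eqref{eq:c},
\[
 u(X) = \pi^{-1/2} L^{-1} \bigl(c X^{-1/2} - 2 C_+ c X^{1/2}\bigr) + O(X) , \qquad X \to 0^+ .
\]
Condition~(b) holds if and only if $c = \frac{1}{2} \sqrt{\pi} \, \phi \beta$, and then $L b' = -\phi C_+ \beta$. By~\eqref{eq:k}, the left-hand side of~(c) is $-2 \phi \, \beta \cdot C_+ \beta + \phi \, \beta \cdot (C_+ - C_-) \beta = -P(\omega) \phi$.
\end{proof}

\section{Pick property of the dispersion function}
\label{sec:pick}

Denote by $f_\omega = A_+^{-1} \beta$ the function corresponding to the frequency $\omega$. It is the Fourier transform of a jump with an $X^{-1/2}$ singularity, which has infinite energy. However, the singular term does not depend on $\omega$, and so differences of energies are finite.

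\begin{lem}
\label{lem:identity}
For $\omega \in \C_+ \cup I$,
\begin{equation}
\label{eq:identity}
\begin{aligned}
 P(\omega) - P(0) & = \frac{1}{\pi} \pv \int \scalar{(A_\omega - A_0) f_\omega, f_\omega} \, d\xi \\
 & \qquad + \frac{1}{\pi} \int_\R \scalar{A_0 (f_\omega - f_0), f_\omega - f_0} \, d\xi .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:c}, in the lower half-plane,
\begin{equation}
\label{eq:f}
 L f_\omega(\xi) = (i \xi)^{-1/2} \bigl(\beta - C_+(\omega) \beta / (i \xi) + O(|\xi|^{-2})\bigr) .
\end{equation}
In particular, the last integral in~\eqref{eq:identity} converges absolutely; we denote the last term by $D$. Put $c_\pm(\omega) = \beta \cdot C_\pm(\omega) \beta$, and write
\[
 [A; f, f'] = \frac{1}{\pi} \pv \int (\scalar{A f, f'} - 1) \, d\xi .
\]
Since $A_\omega f_\omega = A_- \beta$, for any two frequencies $\omega$ and $\omega'$ the function $\scalar{A_\omega f_\omega, f_{\omega'}}$ extends holomorphically to the upper half-plane. By~\eqref{eq:c} and~\eqref{eq:f}, it is equal there to
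\[
 1 + \frac{c_-(\omega) - \overline{c_+(\omega')}}{-i \xi} + O(|\xi|^{-2}) .
\]
By~\eqref{eq:pv}, $[A_\omega; f_\omega, f_{\omega'}] = c_-(\omega) - \overline{c_+(\omega')}$. Recall that $c_-(0) = \overline{c_+(0)}$, and that $A_0$ is Hermitian. It follows that $[A_0; f_0, f_0] = 0$, and
\[
 [A_0; f_0, f_\omega] + [A_0; f_\omega, f_0] = P(0) - 2 \real c_+(\omega) .
\]
Expanding the integrand of $D$, we find that $[A_0; f_\omega, f_\omega]$ exists and is equal to $D + P(0) - 2 \real c_+(\omega)$. The first term on the right-hand side of~\eqref{eq:identity} is therefore
\begin{align*}
 [A_\omega; f_\omega, f_\omega] - [A_0; f_\omega, f_\omega] & = c_-(\omega) - \overline{c_+(\omega)} + 2 \real c_+(\omega) - P(0) - D \\
 & = P(\omega) - P(0) - D . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
We already know that $N$ is holomorphic near $\C_+ \cup I$ and real on $I$. By Lemma~\ref{lem:identity}, for $\omega \in \C_+$,
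\[
 N(\omega) = \frac{1}{\pi} \pv \int \frac{\scalar{(A_0 - A_\omega) f_\omega, f_\omega}}{\omega} \, d\xi - \frac{D}{\omega} , \qquad D \ge 0 .
\]
The function $f_\omega$ does not vanish, so the integrand has positive imaginary part by Lemma~\ref{lem:passive}. Hence $\imag N(\omega) > 0$.

Suppose now that $P(0) > 0$, and let $P_\tau(\omega) = P(\omega) - i \tau \omega$. Then
\begin{equation}
\label{eq:ratio}
 \frac{P_\tau(\omega)}{\omega} = \frac{P(0)}{\omega} - N(\omega) - i \tau
\end{equation}
has negative imaginary part in $\C_+$. This proves~(a).

It also follows that $P(0) \omega / P_\tau(\omega)$ is a Pick function. After the substitution $\omega = -1/\zeta$, it satisfies the assumption of~(P2). Thus, for a probability measure $\mu$,
\[
 \frac{P(0)}{P_\tau(\omega)} = \int_\R \frac{\mu(ds)}{1 + s \omega} = -i \omega \int_0^\infty e^{i \omega t} S(t) \, dt ,
\]
where $S(t) = 1 - \int_{\R \setminus \{0\}} e^{i t / s} \mu(ds)$. Denoting the Fourier transform in $z$ by a hat, we can write~\eqref{eq:forced} as
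\[
 k \hat{\ph}(k, t) = -\frac{1}{P(0)} \int_0^t S(k (t - s)) \, \partial_t \hat{g}(k, s) \, ds , \qquad k > 0 .
\]
Since $|S| \le 2$, and $\ph$ and $g$ are real, (b) follows from Minkowski's inequality and Plancherel's theorem.

Finally, by~(P1) and~\eqref{eq:ratio}, the function $P(\omega) / \omega$ has negative derivative on $I \setminus \{0\}$. It tends to $\pm \infty$ as $\omega \to 0^\pm$, and it has limits, possibly infinite, at $\omega_\pm$. This gives~(c).
\end{proof}

\section{Formula for isotropic solids}
\label{sec:formula}

From now on, except in Example~\ref{ex:transverse}, the solid is isotropic. We choose units in which the shear wave speed is $1$ and the shear modulus is $2$. The dilatational wave speed is then $\kappa^{-1/2}$, where $\kappa = (1 - 2 \nu) / (2 - 2 \nu)$. Vectors are written in the order $(y, x, z)$, so that the index $j = 1, 2, 3$ is the number of the mode. Let
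\begin{gather*}
 \alpha_s = \sqrt{1 - w} , \qquad \alpha_d = \sqrt{1 - \kappa w} , \qquad R(w) = 4 \alpha_s \alpha_d - (2 - w)^2 , \\
 \lambda_1(w) = \frac{R(w)}{w \alpha_d} , \qquad \lambda_2(w) = \frac{R(w)}{w \alpha_s} , \qquad \lambda_3(w) = \alpha_s .
\end{gather*}
We recall the classical form of the symbol~\cite{gr95, f90}. The Rayleigh function $R$ has a single zero $w_R = c_R^2$ in $(0, 1)$, and it is negative on $(w_R, 1)$. We have $\Omega_R(q) = c_R |q|$. The eigenvalues of $\Lambda$ are $|q| \lambda_j(\Omega^2 / |q|^2)$, and the eigenvectors are $(1, 0, 0)$, $(0, \xi, k)$ and $(0, -k, \xi)$, respectively.

It follows that $v_R = c_R$, and $I = (-\omega_R, \omega_R)$ with $\omega_R^2 = w_R - v^2$. The matrix $L$ is diagonal, with entries $\lambda_j(v^2)^{1/2}$, and $\beta_j^2$ is the fraction of the energy released in mode $j$. Note that $\lambda_2(0) / \lambda_3(0) = 1 / (1 - \nu)$.

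For $1 < s < 1/\kappa$, let
\[
 \psi(s) = \frac{2}{\pi} \arctan \frac{4 \sqrt{s - 1} \sqrt{1 - \kappa s}}{(2 - s)^2} \in [0, 1] .
\]
Integrals which contain $\psi$ are taken over this interval. For $s \ge w_R$ and $\omega \in I$, let
\[
 Y(s) = \sqrt{1 - \frac{v^2 + \omega^2}{s}} , \qquad F(s) = \frac{s Y(s)}{s - v^2} , \qquad \sigma(s) = \frac{v \omega}{s - v^2} ,
\]
and $Z(s) = \sqrt{1 - v^2 / s} \, (1 + F(s) + i \sigma(s))$. A direct calculation gives $F^2 + \sigma^2 = (s - \omega^2) / (s - v^2)$, and hence $|Z| = 1 + Y$. Define
\begin{equation}
\label{eq:m}
\begin{aligned}
 m_1 & = 2 F(w_R) - F(1 / \kappa) + \int \psi \, dF , \\
 m_2 & = 2 F(w_R) - F(1) + \int \psi \, dF , \qquad m_3 = F(1) ,
\end{aligned}
\end{equation}
and
\begin{align}
\label{eq:rplus}
 r_+ & = \frac{1}{\sqrt{1 - \nu}} \, \frac{Z(w_R)}{Z(1)} \exp\Bigl(\frac{1}{2} \int \psi \, d \log Z\Bigr) , \\
\label{eq:r}
 r & = |r_+|^2 = \frac{1}{1 - \nu} \Bigl(\frac{1 + Y(w_R)}{1 + Y(1)}\Bigr)^2 \exp\Bigl(\int \psi \, d \log(1 + Y)\Bigr) .
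\end{align}
Finally, let $\theta(r) = 2 (1 - r) / (1 + r)$.

The perturbation formulae for shear cracks were first derived in~\cite{mw95}. We need them in a form suitable for estimates, and so we give a direct derivation.

\begin{prop}
\label{prop:formula}
For $\omega \in I$,
\begin{equation}
\label{eq:formula}
 P(\omega) = m_1 \beta_1^2 + (m_2 + \theta(r)) \beta_2^2 + (m_3 - \theta(r)) \beta_3^2 + \frac{8 \imag r_+}{1 + r} \, \beta_2 \beta_3 .
\end{equation}
Furthermore, $r < 3$. If $\omega = 0$, then $r_+$ is real and $m_j \ge 1$ for $j = 1, 2, 3$.
\end{prop}

\begin{proof}
We begin by factorizing the eigenvalues $a_j(\xi) = \sqrt{1 + \xi^2} \, \lambda_j(w)$ of $A_\omega(\xi)$, where $w = (\omega - v \xi)^2 / (1 + \xi^2)$. By~\eqref{eq:lambda}, (P3) applies to $\lambda_j$, with $s_0 = w_R$. The corresponding functions $\eta_j$ are read off from the boundary values of $R$, $\alpha_s$ and $\alpha_d$:
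\[
\begin{array}{c|ccc}
 & (w_R, 1) & (1, 1/\kappa) & (1/\kappa, \infty) \\ \hline
 \eta_1 & 1 & 1 - \psi/2 & 1/2 \\
 \eta_2 & 1 & 1/2 - \psi/2 & 1/2 \\
 \eta_3 & 0 & 1/2 & 1/2
\end{array}
\]
We have $(1 + \xi^2)(1 - w / s) = Q_s^+(\xi) Q_s^-(\xi)$, where
\[
 Q_s^\pm(\xi) = \sqrt{1 - v^2 / s} \, \bigl(F(s) \pm i \sigma(s) \pm i \xi\bigr) .
\]
Since $F > 0$, we obtain $a_j = a_j^- a_j^+$, where the functions
\[
 a_j^\pm(\xi) = \lambda_j(0)^{1/2} (1 \pm i \xi)^{1/2} \exp\Bigl(-\int_{w_R}^\infty \eta_j(s) \, d_s \log Q_s^\pm(\xi)\Bigr)
\]
are holomorphic and non-zero for $\pm \imag \xi \le 0$, and $a_j^-(\xi) = \overline{a_j^+(\bar{\xi})}$. At infinity,
\[
 a_j^+(\xi) = \lambda_j(v^2)^{1/2} (i \xi)^{1/2} \bigl(1 + c_j / (i \xi) + O(|\xi|^{-2})\bigr) ,
\]
with $c_j = \frac{1}{2} - \int \eta_j \, d(F + i \sigma)$. Using the table and $F(\infty) = 1$, we find that
\begin{equation}
\label{eq:meta}
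 2 \real c_j = 1 - 2 \int_{w_R}^\infty \eta_j \, dF = m_j .
\end{equation}
Also, $Q_s^+(-i) = Z(s)$, and hence $a_2^+(-i) / a_3^+(-i) = r_+$.

The matrix $A_\omega$ is block diagonal, and so are its factors. Since $P = 2 \real (\beta \cdot C_+ \beta)$ on $I$, the first block contributes $m_1 \beta_1^2$. It remains to treat the shear block, and we now write $\beta = (\beta_2, \beta_3)$. This block is
\[
 \frac{T \diag(a_2, a_3) T^{\top}}{1 + \xi^2} , \qquad T = \xi \id + J , \qquad J = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} .
\]
Let $f = A_+^{-1} \beta$. Since $T^\top T = (1 + \xi^2) \id$ and $A_\omega f = A_- \beta$, on the real line we have
\[
 a_j^+ \, (T^\top f)_j = (T^\top A_- \beta)_j / a_j^- , \qquad j = 2, 3 .
\]
The two sides extend to opposite half-planes, and they are $O(|\xi|)$. By Liouville's theorem and~\eqref{eq:f}, both are equal to $\beta_j \xi + \gamma_j$ for some $\gamma_j \in \C$. At $\xi = \mp i$, the first row of $T^\top$ is $\pm i$ times the second one. Therefore,
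\[
 \gamma_2 - i \beta_2 = i r_+ (\gamma_3 - i \beta_3) , \qquad \bar{r}_+ (\gamma_2 + i \beta_2) = -i (\gamma_3 + i \beta_3) ,
\]
which gives
\[
 \gamma_2 = \frac{i (1 - r) \beta_2 + 2 r_+ \beta_3}{1 + r} , \qquad \gamma_3 = \frac{-2 \bar{r}_+ \beta_2 - i (1 - r) \beta_3}{1 + r} .
\]
Now $f$ is the image of the vector $((\beta_j \xi + \gamma_j) / a_j^+)_{j = 2, 3}$ under $T / (1 + \xi^2)$. Expanding it at infinity and comparing with~\eqref{eq:f}, we obtain
\[
 C_+ \beta = \diag(c_2, c_3) \beta - i \gamma - i L J L^{-1} \beta .
\]
The last term is purely imaginary. Hence the shear block contributes $m_2 \beta_2^2 + m_3 \beta_3^2 + 2 \imag (\beta \cdot \gamma)$, and~\eqref{eq:formula} follows.

If $\omega = 0$, then $\sigma = 0$, so that $r_+$ is real. In this case $F(s) = (1 - v^2 / s)^{-1/2}$ is non-increasing, and $m_j \ge 1$ by~\eqref{eq:meta}.

Finally, $a_2^+ / a_3^+$ is bounded and holomorphic in the lower half-plane, and on $\R$ the square of its modulus is $\lambda_2(w) / \lambda_3(w)$. By the maximum principle, it suffices to show that $\lambda_2 / \lambda_3 < 3$ on $[0, w_R)$. Write $a = \alpha_s$. Since $\alpha_d \le 1$,
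\[
 \frac{\lambda_2}{\lambda_3} \le \frac{4 a - (1 + a^2)^2}{a^2 (1 - a^2)} = 3 - \frac{2 a^3 + (1 - a)(1 - 2 a)}{a^2 (1 + a)} .
\]
The last numerator is clearly positive for $0 < a \le 1/2$. For $1/2 < a \le 1$ it is greater than $1/4 - 1/8$.
\end{proof}

\section{Stability and front waves in isotropic solids}
\label{sec:signs}

We use the following simple facts. For $x > 0$,
\begin{equation}
\label{eq:theta}
 \theta(r) < x \iff r > \frac{2 - x}{2 + x} .
\end{equation}
Since $0 \le \psi \le 1$ and $Y$ is non-decreasing, the exponential in~\eqref{eq:r} lies between $1$ and $(1 + Y(1/\kappa)) / (1 + Y(1))$.

When $v^2 + \omega^2 = w_R$, the function $Y$ is equal to $h(s) = \sqrt{1 - w_R / s}$. Let $h_1 = h(1)$ and $h_2 = h(1/\kappa)$, and let $r_R$ be the corresponding value of $r$. These numbers depend only on $\nu$, and
\begin{equation}
\label{eq:rbounds}
 \frac{1}{(1 - \nu)(1 + h_1)^2} \le r_R \le \frac{1 + h_2}{(1 - \nu)(1 + h_1)^3} .
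\end{equation}
After squaring, the equation $R(w_R) = 0$ takes the form
\[
 \frac{1}{1 - \nu} = \Phi(h_1) , \qquad \Phi(h) = 1 - h^2 + \frac{(1 - h^2)^3}{8 h^2} .
\]
The function $\Phi$ is decreasing on $(0, 1)$, and
\begin{gather*}
 \Phi(0.29) > 2 , \quad \Phi(0.32) < 1.79 , \quad 1.30 < \Phi(0.4) < 1.31 , \quad \Phi(0.48) > 1 , \\
 \Phi(0.64) < 0.66 , \quad \Phi(0.724) > 0.5 > \Phi(0.726) .
\end{gather*}
All bounds for $h_1$ and $w_R = 1 - h_1^2$ used below follow from these values. In particular, we always have $0.29 < h_1 < 0.726$ and $w_R > 0.47$.

\begin{lem}
\label{lem:three}
If $\nu \ge -1/2$, $\omega = 0$ and $0 \le v \le c_R$, then $\theta(r) < (1 - v^2)^{-1/2}$. In particular, $\theta(r_R) < 1 / h_1$.
\end{lem}

\begin{proof}
Let $Y_1 = Y(1) = \sqrt{1 - v^2}$. By~\eqref{eq:theta}, we need to show that $r > (2 Y_1 - 1) / (2 Y_1 + 1)$. By~\eqref{eq:r},
\[
 r \ge \frac{2}{3} \Bigl(\frac{1 + Y(w_R)}{1 + Y_1}\Bigr)^2 .
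\]
If $Y_1 \le 3/4$, then $r \ge 32/147 > 1/5 \ge (2 Y_1 - 1) / (2 Y_1 + 1)$. If $Y_1 > 3/4$, then $v^2 < 7/16$. Since $w_R > 0.59$, we have $Y(w_R) > 1/2$, and so $r > 3/8 > 1/3 \ge (2 Y_1 - 1) / (2 Y_1 + 1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Let $\omega = 0$ in Proposition~\ref{prop:formula}. The last term of~\eqref{eq:formula} vanishes, and $m_1 \ge 1$. Since $r < 3$, we have $\theta(r) > -1$, and so $m_2 + \theta(r) > 0$. If $\nu \ge -1/2$, then also $m_3 - \theta(r) > 0$ by Lemma~\ref{lem:three}. This proves the first statement.

For the second one, let $\beta = (0, 0, 1)$. Then $P(0) = (1 - v^2)^{-1/2} - \theta(r)$, and this expression is continuous in $(\nu, v)$ up to the point $\nu = -1$, $v = c_R$. At this point it is equal to $1 / h_1 - \theta(r_R)$, and we have $h_1 > 0.724$, $\kappa = 3/4$ and $h_2 < 0.81$. By~\eqref{eq:rbounds}, $r_R < 0.177$, and so
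\[
 \theta(r_R) > 1.39 > 1 / h_1 .
\]
Hence $P(0) < 0$ for all nearby $\nu > -1$ and $v < c_R$.

The formula $P = F(1) - \theta(r)$, with $r$ given by~\eqref{eq:r}, extends by analytic continuation to $\omega = i y$, $y > 0$. There $Y > 0$ and $r > 0$, so that $|\theta(r)| < 2$, while $F(1) \to \infty$ as $y \to \infty$. The real function $P(i y) + \tau y$ therefore changes sign on $(0, \infty)$, and its zero is a growing mode.
\end{proof}

We turn to front waves. Let $\eps = v^2 / w_R \in [0, 1)$. For $\omega = \pm \omega_R$ we have $F(w_R) = 0$, and in the variable $h$,
\[
 F = F_\eps(h) = \frac{h}{1 - \eps + \eps h^2} .
\]
We regard $\psi$ as a function of $h \in (h_1, h_2)$, which does not depend on $v$. By~\eqref{eq:formula}, the limit of $P$ at $\pm \omega_R$ is
\begin{equation}
\label{eq:criterion}
 p_1 \beta_1^2 + p_2 \beta_2^2 + p_3 \beta_3^2 \pm p_{23} \beta_2 \beta_3 ,
\end{equation}
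where
\begin{align*}
 p_1 & = -F_\eps(h_2) + \int \psi \, dF_\eps , & p_3 & = \frac{h_1}{1 - v^2} - \theta(r_R) , \\
 p_2 & = -F_\eps(h_1) + \int \psi \, dF_\eps + \theta(r_R) , & p_{23} & = \frac{8 \imag r_+}{1 + r_R} ,
\end{align*}
and $r_+$ is evaluated at $\omega = \omega_R$.

\begin{proof}[Proof of Theorem~\ref{th:waves}]
The first statement follows from Theorems~\ref{th:general}(c) and~\ref{th:stability}. It remains to find the signs of the coefficients in~\eqref{eq:criterion}. Observe that if $H$ is unimodal on $[h_1, h_2]$, then
\begin{equation}
\label{eq:unimodal}
 \int \psi \, dH \le \max_{[h_1, h_2]} H - H(h_1) .
\end{equation}
We also use the function $\chi(h) = (1 + h)^2 (2 - h) / (2 + h)$. It increases on $[0, \sqrt{3} - 1]$, an interval which contains $h_1$, and $5/4 < \chi(0.4) < 4/3$.

\emph{Mode~I.} The function $1 / F_\eps$ is convex, so $F_\eps$ is unimodal. Let its maximum on $[h_1, h_2]$ be attained at $h_*$. Since $F_\eps(h) / h$ is non-increasing and $h F_\eps(h)$ is increasing,
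\[
 F_\eps(h_1) + F_\eps(h_2) \ge \Bigl(\frac{h_1}{h_*} + \frac{h_*}{h_2}\Bigr) F_\eps(h_*) \ge 2 \sqrt{h_1 / h_2} \, F_\eps(h_*) > F_\eps(h_*) ;
\]
in the last step we used $h_1 > 1/4$ and $h_2 < 1$. By~\eqref{eq:unimodal}, $p_1 < 0$, which proves~(a).

\emph{Mode~II.} Let
\[
 H(h) = \partial_\eps F_\eps(h) = \frac{h (1 - h^2)}{(1 - \eps + \eps h^2)^2} .
\]
This function is unimodal, because $\log H$ is a concave function of $\log h$. Its denominator is non-decreasing, its numerator is at most $0.39$, and the numerator at $h_1$ is greater than $0.26$. Hence $H < \frac{3}{2} H(h_1)$ on $[h_1, h_2]$. By~\eqref{eq:unimodal},
\[
 \partial_\eps p_2 = -H(h_1) + \int \psi \, dH < 0 .
\]
Thus $p_2$ is strictly decreasing in $v$. As $\eps \to 1$, $F_\eps$ converges to the decreasing function $1 / h$, together with its derivative. The limit of $p_2$ is therefore at most $\theta(r_R) - 1 / h_1$, which is negative by Lemma~\ref{lem:three}. This proves the existence of $v_2$.

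For $v = 0$ we have $F_0(h) = h$, and so
\[
 p_2 = -h_1 + \int \psi \, dh + \theta\biggl(\frac{1}{(1 - \nu)(1 + h_1)^2} \exp \int \frac{\psi \, dh}{1 + h}\biggr) .
\]
The function $\theta(e^x) = -2 \tanh(x/2)$ has Lipschitz constant $1$. Hence the right-hand side is a non-decreasing functional of $\psi$. Replacing $\psi$ by $0$ and using~\eqref{eq:theta}, we see that $p_2 > 0$ whenever $1 / (1 - \nu) < \chi(h_1)$. This holds for $\nu \le 1/5$, because then $h_1 > 0.4$. On the other hand, replacing $\psi$ by the indicator function of $(h_1, 1)$, we get
\[
 p_2 \le 1 - 2 h_1 + \theta\Bigl(\frac{2}{(1 - \nu)(1 + h_1)^3}\Bigr) .
\]
If $\nu \ge 9/20$, then $0.29 < h_1 < 0.32$, and so $p_2 < 0.42 + \theta(1.58) < 0$. This completes the proof of~(b).

\emph{Mode~III.} We have $p_3 < 0$ if and only if $v < v_3$, where
\[
 v_3 = \sqrt{1 - h_1 / \theta(r_R)} \quad \text{if } \theta(r_R) > h_1 , \qquad v_3 = 0 \quad \text{otherwise.}
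\]
Lemma~\ref{lem:three} shows that $v_3^2 < 1 - h_1^2 = c_R^2$. If $\nu \ge 1/4$, then $h_1 < 0.4$, and so $\chi(h_1) < 1 / (1 - \nu)$. By~\eqref{eq:rbounds} and~\eqref{eq:theta}, $\theta(r_R) < h_1$, that is, $v_3 = 0$. If $\nu \le 0$, then $h_1 > 0.48$, $\kappa \ge 1/2$ and $h_2 < 0.88$. Hence
\[
 \frac{1 + h_2}{1 - \nu} < 1.88 < (1 + h_1) \chi(h_1) .
\]
By~\eqref{eq:rbounds}, $r_R < (2 - h_1) / (2 + h_1)$, and so $v_3 > 0$. This proves~(c).

\emph{Mixed modes.} For $\omega = \omega_R$,
\[
 \arg Z(s) = \arctan \frac{v \omega_R}{s - v^2 + \sqrt{s (s - w_R)}} ,
\]
which is a non-increasing function of $s$. As $v \to c_R$, we have $\arg Z(w_R) = \arctan(v / \omega_R) \to \pi / 2$, while $\arg Z(1) \to 0$. By~\eqref{eq:rplus}, $\arg r_+ \to \pi / 2$. Thus, for $v$ close to $c_R$, we have $p_{23} > 0$ and $p_2 < 0 < p_3$. Choose $\beta_1 = 0$ and non-zero $\beta_2$, $\beta_3$ such that $p_2 \beta_2^2 + p_3 \beta_3^2 = 0$. Then exactly one of the two numbers in~\eqref{eq:criterion} is negative, and~(d) follows.
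\end{proof}

\section{Examples}
\label{sec:examples}

\begin{exa}
Let $v = 0$ and $\omega = 0$. Then $Y = F = 1$, so that $m_j = 1$ and $r = 1 / (1 - \nu)$. Formula~\eqref{eq:formula} becomes
\[
 P(0) = \beta_1^2 + \frac{2 - 3 \nu}{2 - \nu} \, \beta_2^2 + \frac{2 + \nu}{2 - \nu} \, \beta_3^2 ,
\]
in agreement with the static result of~\cite{gr86}. This is positive for all $\nu \in (-1, 1/2)$. The instability in Theorem~\ref{th:stability} is therefore caused by the motion of the crack. By homogeneity, its growth rate is proportional to $|k|$.
\end{exa}

\begin{exa}
\label{ex:transverse}
Suppose that the solid is anisotropic, but symmetric with respect to the crack plane. Then the opening component decouples from the other two. In mode~I, the symbol $W_\omega$ is scalar, and~\eqref{eq:pv}, applied to $\log (W_-(\xi) / L)$ and $\log (W_+(-\xi) / L)$, gives
\[
 P(0) = 1 + \frac{1}{\pi} \pv \int \log \frac{W_0(\xi)}{W_0(\infty)} \, d\xi .
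\]
The hypothesis of Theorem~\ref{th:general} is thus a condition on a single integral.

Suppose furthermore that the solid is invariant under rotations about the $y$ axis, as is the case for a hexagonal crystal cracked along its basal plane. Then $W_0(\xi) = \lambda(v^2 \xi^2 / (1 + \xi^2))$, and the function $\lambda$ is non-increasing by the minimum principle for~\eqref{eq:lambda}. Hence $P(0) \ge 1$. A tensile crack in such a solid is therefore linearly stable at every speed below $v_R$, whatever the five elastic constants, and the estimate of Theorem~\ref{th:general}(b) holds with constant $2$.
\end{exa}

\end{document}
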